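\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\title{Twisted path space homology and Reeb chords of exact Lagrangians in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the isomorphism between Floer homology of cotangent bundles and path space homology, in its sheaf theoretic form, from conormal boundary conditions to arbitrary exact Lagrangian ones. The sign twist becomes a product of two local systems of complexes. We deduce Arnold's chord conjecture, over an arbitrary closed base, for the boundary of any exact Lagrangian which is diffeomorphic to a vector bundle, or whose loop space homology does not map onto that of the base.
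\end{abstract}

\section*{Introduction}

Let $M$ be a closed connected manifold of dimension $n$. The Floer homology of $T^*M$ for periodic orbits is the homology of the free loop space of $M$, by results of C.\ Viterbo \cite{vit03}, D.\ Salamon and J.\ Weber \cite{sw06}, and A.\ Abbondandolo and M.\ Schwarz \cite{as06}. As T.\ Kragh, P.\ Seidel and M.\ Abouzaid discovered, one of the two sides has to be twisted by a local system, which is determined by the second Stiefel--Whitney class (see \cite{kra13,abo11,as14}). For orbits with ends on the conormal bundle of a submanifold $N$, one finds the homology of the space of paths with ends on $N$ \cite{aps08}. Using this, F.\ Bro\'ci\'c, D.\ Cant and E.\ Shelukhin \cite{bcs24} proved Arnold's chord conjecture for unit conormal bundles: they have a Reeb chord for every contact form defining the standard contact structure of the cosphere bundle $S^*M$.

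Conormal boundary conditions are special, because they come from a variational problem on $M$. Here we show that every exact Lagrangian boundary condition gives path space homology, once the right twist is used.

Let $L\subset T^*M$ be a non-empty properly embedded exact Lagrangian which is conical outside a compact set. We regard $L$ as a compact manifold whose boundary is a Legendrian $\Lambda\subset S^*M$. Let $f:L\to M$ be the projection, and set
\[
\cP := \bigl\{ (y_0,\gamma,y_1)\in L\times C^0([0,1],M)\times L \bigm| \gamma(0)=f(y_0),\ \gamma(1)=f(y_1) \bigr\},
\]
with its two projections $e_0,e_1:\cP\to L$. We construct two local systems of complexes $\cU$ and $\cV$ on $L$ such that the wrapped homology of $L$, with coefficients in any two local systems of complexes $E$ and $E'$, is
\begin{equation}
\label{main}
HW_*(L;E,E') \cong H_*\bigl(\cP;\, e_0^*(\cU\otimes E)\otimes e_1^*(\cV\otimes E')\bigr).
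\end{equation}
This is Theorem \ref{iso} below. For a conormal bundle, $\cU$ and $\cV$ have rank one. In general they may vanish or have infinite rank. What matters is that the twist is a product, with one factor for each end of the path. This has the following consequences, for every closed $M$ and every contact form (Theorems \ref{chord} and \ref{classes}):
\begin{itemize}
\item If $L$ is connected and $H_*(\Omega L;\F_2)\to H_*(\Omega M;\F_2)$ is not onto, for instance if $\pi_1(L)\to\pi_1(M)$ is not onto, then $\Lambda$ has a Reeb chord.
\item If $L$ is diffeomorphic to a disc bundle of positive rank over a closed manifold, then $\Lambda$ has a Reeb chord, no matter how $L$ is embedded.
\item If $\cV$ vanishes on no component of $L$, then $\Lambda$ has a Reeb chord in every non-trivial homotopy class of paths.
\end{itemize}
The second statement contains the existence theorem of \cite{bcs24}. None of the three requires an assumption on the Maslov class or on orientability.

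The chord conjecture is known for boundaries of subcritical Stein manifolds, by K.\ Mohnke \cite{moh01}, and in dimension three, by M.\ Hutchings and C.\ Taubes \cite{ht13}. For cosphere bundles of particular manifolds, such as the three-torus and the compact rank one symmetric spaces, it has recently been proved for all Legendrians \cite{gz26,bc26,she26}. In the results above the base is arbitrary, and the hypothesis is on the Legendrian. Two earlier results are close in spirit. S.\ Ganatra \cite{gan21} shows that a non-compact exact Lagrangian is either zero or non-proper in the wrapped Fukaya category, and M.\ Rabah \cite{rab26} finds either a chord of a given Legendrian or a chord joining it to an auxiliary link.

Formula (\ref{main}) may be seen as a version with universal coefficients of Abouzaid's theorem that a cotangent fibre generates the wrapped Fukaya category \cite{abo11}. Coefficients in chains on $\Omega L$ go back to J.-F.\ Barraud and O.\ Cornea \cite{bc07}. The idea of testing a Lagrangian against local systems of infinite rank, both on $L$ and on $M$, comes from Abouzaid's work on closed exact Lagrangians \cite{abo12}.

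Our results have two limitations. First, we do not prove the chord conjecture for all fillable Legendrians. The argument gives no conclusion when, for example, $M$ is a torus of dimension at least two and $f$ is homotopic to the inclusion of the complement of a disc. Second, we define $HW_*$ by microlocal sheaf theory. In the classical setting this model agrees with the holomorphic one \cite{gps24,kuo23}. We do not prove this comparison for coefficients of infinite rank, and the results on chords do not use it.

\section{Functors on local systems which factor through the base}
\label{uno}

The coefficient ring $\kk$ is either a field or the graded field $\F_2[u,u^{-1}]$, with $u$ of degree one. In the second case, which amounts to forgetting gradings, $H_*(X;\kk)=H_*(X;\F_2)\otimes\kk$. Let $\Mod$ be the derived $\infty$-category of $\kk$-modules. Each of its objects is a direct sum of shifts of $\kk$, so the K\"unneth formula holds, and a tensor product of non-zero objects is non-zero. All functors, limits and colimits are derived.

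A local system on a space $X$ is a functor from the fundamental $\infty$-groupoid of $X$ to $\Mod$. We impose no condition on the rank. Local systems form a category $\Loc(X)$, with a pointwise tensor product and an internal $\sHom$. For a map $g:X\to Y$, the pull-back $g^*$ has a left adjoint $g_\sharp$, which takes chains on the homotopy fibres. In particular, for a point $x\in X$ the stalk of $x_\sharp\kk$ at $x$ is $C_*(\Omega X;\kk)$. We shall use three standard facts.
\begin{enumerate}
\item[(L1)] The projection formula holds: $g_\sharp(E\otimes g^*V)\cong g_\sharp E\otimes V$.
\item[(L2)] Base change holds in homotopy pull-back squares. In particular, $f^*f_\sharp\cong e_{1\sharp}e_0^*$.
\item[(L3)] The map $\cU\mapsto C_*(X;\cU\otimes\,\cdot\,)$ is an equivalence between $\Loc(X)$ and the category of colimit preserving functors $\Loc(X)\to\Mod$.
\end{enumerate}

The category $\Loc(M)$ acts by tensor product on itself, on $\Loc(L)$, on $\Loc(\Lambda)$ and on sheaves on $M$. We call a module functor for these actions {\em linear}. A linear functor $\Phi:\Loc(L)\to\Loc(M)$, for instance, comes with associative natural isomorphisms
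\[
\Phi(E\otimes f^*V)\cong\Phi(E)\otimes V, \qquad E\in\Loc(L),\ V\in\Loc(M).
\]
A natural transformation is called linear if it commutes with these isomorphisms. Commutation up to homotopy is all we need.

\begin{prop}
\label{easy}
Every colimit preserving linear functor $\Phi:\Loc(L)\to\Loc(M)$ is linearly isomorphic to $f_\sharp(\cU\otimes\,\cdot\,)$, for some $\cU\in\Loc(L)$.
\end{prop}

\begin{proof}
By (L3), there is $\cU$ such that $C_*(M;\Phi(E))\cong C_*(L;\cU\otimes E)$, naturally in $E$. For $V\in\Loc(M)$, linearity and (L1) give
\begin{align*}
C_*\bigl(M;\Phi(E)\otimes V\bigr) &\cong C_*\bigl(M;\Phi(E\otimes f^*V)\bigr) \cong C_*(L;\cU\otimes E\otimes f^*V)\\
&\cong C_*\bigl(M;f_\sharp(\cU\otimes E)\otimes V\bigr).
\end{align*}
By (L3) for $M$, this comes from a natural isomorphism $\Phi(E)\cong f_\sharp(\cU\otimes E)$. By associativity, the above isomorphisms for the pairs $(E\otimes f^*V',V)$ and $(E,V'\otimes V)$ coincide. This says that the isomorphism is linear.
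\end{proof}

Let $i:\Lambda\to L$ be the inclusion, and let $\omega\in\Loc(L)$ be the cone of the counit $i_\sharp\kk\to\kk$. By (L1),
\begin{equation}
\label{omega}
\omega\otimes E\cong\mathrm{cone}\,(i_\sharp i^*E\to E), \qquad H_*(L;\omega\otimes E)\cong H_*(L,\Lambda;E).
\end{equation}
Taking for $E$ the orientation system of $L$, we see that $\omega\neq0$. If $L$ is a disc bundle over a closed manifold, the homotopy fibre of $i$ is a sphere, so $\omega$ has rank one.

The functor $\omega\otimes\,\cdot\,$ will describe the constant chords, while the full wrapped complex will be described by a functor which factors through $\Loc(M)$. The next proposition shows that the two can agree only under strong restrictions.

\begin{prop}
\label{key}
Assume that $L$ is connected and that for some $\cU,\cV\in\Loc(L)$ there is a linear natural isomorphism
\begin{equation}
\label{split}
\omega\otimes E\cong\cV\otimes f^*f_\sharp(\cU\otimes E), \qquad E\in\Loc(L).
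\end{equation}
Then:
\begin{enumerate}
\item[(i)] the homomorphism $H_*(\Omega L;\kk)\to H_*(\Omega M;\kk)$ is onto;
\item[(ii)] if $\omega$ has rank one, then $f^*:\Loc(M)\to\Loc(L)$ is an equivalence and $\Lambda$ is empty.
\end{enumerate}
\end{prop}

The proof is given in Section \ref{proofkey}.

\section{The twisted wrapped complex}
\label{due}

In this section we state the results from microlocal sheaf theory that we need, and we use them to define the wrapped complex and its filtration by the length of chords.

From now on, either $\kk=\F_2[u,u^{-1}]$ and $L$ is arbitrary, or $\kk$ is a field, $M$ and $L$ are oriented, the Maslov class of $L$ vanishes and $w_2(TL)=f^*w_2(TM)$. In both cases the sheaf of microlocal categories along $L$ can be trivialized (see \cite{gui23,jt17}), and we fix a trivialization. After applying a homogeneous Hamiltonian isotopy at infinity, we may assume that $M$ and $\Lambda$ are real analytic. This is no restriction, because our statements concern all contact forms.

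Let $\Sh(M)$ be the category of sheaves on $M$ with values in $\Mod$, and let $\Sh_\Lambda(M)$ consist of those whose microsupport at infinity is contained in $\Lambda$. Microlocalization along $\Lambda$ is a linear functor
\[
m:\Sh_\Lambda(M)\to\Loc(\Lambda),
\]
whose kernel consists of the locally constant sheaves. The inclusion $\iota:\Loc(M)\to\Sh(M)$ has a left adjoint $\iota^*$. This adjoint is linear, because the internal $\sHom$ of two locally constant sheaves is locally constant.

\paragraph{Quantization of $L$.}
By X.\ Jin and D.\ Treumann \cite{jt17} (see also \cite{gui23}, and \cite{li21} for the behavior along $\Lambda$), there is a fully faithful functor
\begin{equation}
\label{quant}
G:\Loc(L)\to\Sh_\Lambda(M) \qquad\mbox{such that}\qquad m\circ G\cong i^*.
\end{equation}
It is constructed by inverting microlocalization along a Legendrian lift of $L$ over $M\times\R$, and then taking the direct image under $M\times\R\to M$. If $x$ is a regular value of $f$ outside the projection of $\Lambda$, the variable in $\R$ gives the stalk $(GE)_x$ a natural finite filtration. Its graded pieces are shifts of the stalks $E_y$, for $y\in f^{-1}(x)$.

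It follows that $G$ commutes with limits, with colimits, and with the functors $\,\cdot\otimes V$ and $\sHom(V,\cdot\,)$, for $V\in\Loc(M)$. Indeed, the construction provides a natural comparison morphism in each case. A morphism in $\Sh_\Lambda(M)$ is invertible as soon as it becomes so after applying $m$ and after taking the stalk at one point $x$ as above. These two functors on $\Sh_\Lambda(M)$ commute with the four operations, and so do their compositions with $G$, by (\ref{quant}) and by the finiteness of the filtration.

In particular, $G:\Loc(L)\to\Sh(M)$ is linear and has a left adjoint $G^\ell$. Since $G$ commutes with $\sHom(V,\cdot\,)$, the functor $G^\ell$ is linear as well.

\paragraph{Quantization of the Reeb flow.}
Fix a contact form on $S^*M$, with Reeb flow $\phi^s$. It corresponds to a positive Hamiltonian $H$ on $T^*M\setminus M$ which is homogeneous of degree one.

We use the theorem of S.\ Guillermou, M.\ Kashiwara and P.\ Schapira \cite{gks12}, which applies to any complete homogeneous Hamiltonian flow over any manifold. Every sheaf $F$ extends uniquely to a sheaf on $M\times\R$ whose microsupport away from the zero section is the movie of that of $F$ under the flow. The restrictions to the slices define equivalences $T_s$ of $\Sh(M)$, and $T_s$ moves microsupports by $\phi^s$. For a non-negative Hamiltonian there are natural continuation morphisms $T_s\to T_{s'}$, for $s\leq s'$.

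Tensoring with a local system does not enlarge microsupports and commutes with restriction to slices. So the functors $T_s$ and the continuation morphisms are linear.

We need two further results. The first is the theorem of C.\ Kuo \cite{kuo23} which describes $\iota^*$ as a colimit over positive isotopies. Since $H$ is positive, its flow is cofinal among these, so
\begin{equation}
\label{wrap}
\colim_{s\to+\infty}T_sF\cong\iota\,\iota^*F, \qquad F\in\Sh(M).
\end{equation}
The second is the Sato--Sabloff exact triangle of C.\ Kuo and W.\ Li \cite{kl22}. For $F,F'\in\Sh_\Lambda(M)$ and for $\epsilon>0$ smaller than the length of every chord of $\Lambda$, it reads
\begin{equation}
\label{sato}
\Hom(T_\epsilon F,F')\longrightarrow\Hom(F,F')\stackrel{m}{\longrightarrow}\Hom(mF,mF')\longrightarrow
\end{equation}
This is Sato's triangle for the sheaf $\sHom(\mathrm{pr}_1^*F,\mathrm{pr}_2^!F')$ near the diagonal of $M\times M$. There $\mathrm{pr}_1^*V$ and $\mathrm{pr}_2^*V$ are canonically isomorphic, for every $V\in\Loc(M)$. Hence the triangles of the pairs $(F\otimes V,F')$ and $(F,\sHom(V,F'))$ are identified by adjunction.

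\paragraph{The wrapped complex.}
We define linear endofunctors of $\Loc(L)$ by
\[
\Theta_s:=G^\ell\,T_s\,G, \quad s>0, \qquad\qquad \Theta_\infty:=\colim_{s\to+\infty}\Theta_s .
\]
Thus
\begin{equation}
\label{corep}
\Hom(\Theta_sE,E')\cong\Hom(T_sGE,GE').
\end{equation}
The wrapped homology of $L$ with coefficients in $E$ and $E'$ is
\[
HW_*(L;E,E'):=H_*(L;\Theta_\infty E\otimes E').
\]
The following two lemmas show that the filtration by $s$ behaves like the action filtration of a Floer complex. It starts from $H_*(L,\Lambda;E\otimes E')$, and it changes only at lengths of chords.

\begin{lem}
\label{small}
If $\epsilon>0$ is smaller than the length of every chord of $\Lambda$, there is a linear natural isomorphism $\Theta_\epsilon E\cong\omega\otimes E$.
\end{lem}

\begin{proof}
Apply (\ref{sato}) to $F=GE$ and $F'=GE'$. By (\ref{quant}), the second arrow is the restriction $\Hom(E,E')\to\Hom(i^*E,i^*E')$. By (\ref{omega}), its fibre is $\Hom(\omega\otimes E,E')$. So (\ref{corep}) and Yoneda's lemma give the isomorphism. It is linear because the triangles for $(E\otimes f^*V,E')$ and for $(E,\sHom(f^*V,E'))$ agree.
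\end{proof}

\begin{lem}
\label{morse}
Let $N\to M$ be a covering. Let $\Lambda_0,\Lambda_1\subset S^*N$ be unions of components of the preimage of $\Lambda$, and let $F_j\in\Sh_{\Lambda_j}(N)$. Let $0<a<b$, and assume that no chord from $\Lambda_0$ to $\Lambda_1$ has length in $[a,b]$. Then continuation induces an isomorphism
\[
\Hom(T_bF_0,F_1)\longrightarrow\Hom(T_aF_0,F_1).
\]
\end{lem}

\begin{proof}
Give $S^*N$ a metric pulled back from $S^*M$. The set $Z:=\bigcup_{s\in[a,b]}\phi^s(\Lambda_0)$ has positive distance from $\Lambda_1$. Otherwise there would be $z_h\in\Lambda_0$, $w_h\in\Lambda_1$ and $s_h\in[a,b]$ with $\mathrm{dist}(\phi^{s_h}(z_h),w_h)\to0$. The projections of these data to $S^*M$ would subconverge to a chord of $\Lambda$. For large $h$, the lift of this chord starting near $z_h$ would join the component of $z_h$ to that of $w_h$, against the assumption.

So there is a smooth function $\chi:S^*N\to[0,1]$ with bounded differential, which equals $1$ near $Z$ and $0$ near $\Lambda_1$. The flow of $\chi H$ is complete. Let $T'$ be its quantization at time $b-a$, and let $c:\id\to T'$ be the continuation morphism.

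By the uniqueness statement in \cite{gks12}, $T'T_aF_0=T_bF_0$, and on this sheaf $c$ is the continuation morphism of $H$. For the same reason $T'F_1=F_1$, and on $F_1$ the morphism $c$ is the identity. By the naturality of $c$, the composition
\[
\Hom(T_aF_0,F_1)\stackrel{T'}{\longrightarrow}\Hom(T_bF_0,F_1)\stackrel{c^*}{\longrightarrow}\Hom(T_aF_0,F_1)
\]
is the identity. The first arrow is an isomorphism, hence so is the second.
\end{proof}

\section{The isomorphism and the existence of chords}
\label{tre}

\begin{thm}
\label{iso}
There are $\cU,\cV\in\Loc(L)$, which do not depend on the contact form, and a linear natural isomorphism
\[
\Theta_\infty E\cong\cV\otimes f^*f_\sharp(\cU\otimes E).
\]
Consequently, (\ref{main}) holds for all $E,E'\in\Loc(L)$.
\end{thm}

\begin{proof}
Since $G^\ell$ preserves colimits, (\ref{wrap}) gives the factorization
\[
\Theta_\infty\cong(G^\ell\iota)\circ(\iota^*G)
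\]
through $\Loc(M)$. The functor $\iota^*G$ is linear and preserves colimits. By Proposition \ref{easy}, it has the form $f_\sharp(\cU\otimes\,\cdot\,)$. Set $\cV:=G^\ell(\kk_M)$, where $\kk_M$ is the constant sheaf. By the linearity of $G^\ell$,
\[
G^\ell\iota V=G^\ell(\kk_M\otimes V)\cong\cV\otimes f^*V, \qquad V\in\Loc(M).
\]
This proves the first assertion. By (L1) and (L2),
\[
\Theta_\infty E\otimes E'\cong e_{1\sharp}\bigl(e_0^*(\cU\otimes E)\otimes e_1^*(\cV\otimes E')\bigr),
\]
and taking homology over $L$ we obtain (\ref{main}).
\end{proof}

The two twists are characterized by
\begin{equation}
\label{twists}
\Hom(\cV,E)\cong\Gamma(M;GE), \qquad C_*(L;\cU\otimes E)\cong\Gamma(M;GE\otimes o_M)[n],
\end{equation}
where $o_M$ is the orientation system. The first formula is the definition of $\cV$. The second holds because $C_*(M;\iota^*\,\cdot\,)$ and, by Verdier duality, $\Gamma(M;\,\cdot\otimes o_M)[n]$ are both left adjoint to the constant sheaf functor.

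So $\cU$ and $\cV$ are the sheaf versions of the Floer complex of $L$ and the zero section with coefficients in $C_*(\Omega L)$. By (\ref{twists}), they vanish on the same components of $L$. We call $L$ {\em essential} if they vanish on no component.

Suppose that $L$ is the conormal bundle of a submanifold $N$ of codimension $d$. For the natural choice of trivialization, $GE$ is $E|_N$ extended by zero. Then $\cV=\kk$, and $\cU$ is the orientation system of the normal bundle, shifted by $d$. So $L$ is essential, and (\ref{main}) takes the form of the isomorphism in \cite{aps08}.

\begin{thm}
\label{chord}
Let $M$ be a closed connected manifold, and let $L\subset T^*M$ be a connected exact Lagrangian with Legendrian boundary $\Lambda\subset S^*M$. Assume that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $H_*(\Omega L;\F_2)\to H_*(\Omega M;\F_2)$ is not onto;
\item[(ii)] $L$ is diffeomorphic to a disc bundle of positive rank over a closed manifold.
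\end{enumerate}
Then $\Lambda$ has a Reeb chord for every contact form defining the standard contact structure of $S^*M$.
\end{thm}

\begin{proof}
Take $\kk=\F_2[u,u^{-1}]$, and assume that for some contact form there is no chord. Changing the sign of the form only reverses the flow, so we may assume that its Hamiltonian is positive.

By Lemma \ref{morse} with $N=M$, together with (\ref{corep}), all the continuation morphisms $\Theta_a\to\Theta_b$, $0<a<b$, are isomorphisms. Hence $\Theta_\epsilon\to\Theta_\infty$ is a linear isomorphism. By Lemma \ref{small} and Theorem \ref{iso}, the hypothesis of Proposition \ref{key} is satisfied. Its first conclusion contradicts (i). In case (ii), $\omega$ has rank one and $\Lambda$ is not empty, which contradicts its second conclusion.
\end{proof}

Looking at degree zero, we see that (i) holds when $\pi_1(L)\to\pi_1(M)$ is not onto. It also holds when $M$ is simply connected and $H_j(L;\F_2)\to H_j(M;\F_2)$ is not onto in the first degree $j>0$ in which the target is non-zero. Indeed, the homology suspension $H_{j-1}(\Omega M;\F_2)\to H_j(M;\F_2)$ is natural, and it is bijective in this degree.

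The proof applies also to a closed $L$, which has no chords and has $\omega=\kk$. It then shows that $f^*$ is an equivalence. This is a mod 2 form of the theorem of Abouzaid and Kragh \cite{abo12,kra13}.

A Reeb chord of $\Lambda$ determines a point of $\cP$, given by its two end points and its projection to $M$. We call a component of $\cP$ {\em non-trivial} if it contains no triple $(y,\gamma,y)$ with $\gamma$ constant. In the next theorem $L$ need not be connected.

\begin{thm}
\label{classes}
If $L$ is essential, then for every contact form each non-trivial component of $\cP$ contains a Reeb chord of $\Lambda$.
\end{thm}

In particular, for two disjoint connected essential Lagrangians there are chords from the boundary of either one to that of the other, in every homotopy class. If $L$ is connected and essential, and the image of $\pi_1(L)$ has infinitely many double cosets in $\pi_1(M)$, then $\Lambda$ has infinitely many chords. No non-degeneracy assumption is needed.

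\begin{proof}
Let $p:\widetilde M\to M$ be the universal covering. We denote by $p$ also the induced covering $\widetilde L\to L$, where $\widetilde L\subset T^*\widetilde M$ is the preimage of $L$. A non-trivial component of $\cP$ is represented by a pair $(L_0,L_1)$ of distinct components of $\widetilde L$. We must find a chord from $\partial L_0$ to $\partial L_1$. Assume that there is none.

Set $Q:=p_\sharp\kk\in\Loc(M)$. For sheaves $F,F'$ on $M$ we have
\[
\Hom(p^*F,p^*F')\cong\Hom(F\otimes Q,F'),
\]
and composition of morphisms is expressed by the diagonal $Q\to Q\otimes Q$. The same holds for local systems on $L$, with $f^*Q$ in place of $Q$. Since $G$ is linear and fully faithful, the endomorphism algebras of $p^*GE$ and of $p^*E$ are isomorphic. So the projection of $p^*E$ onto its part over $L_j$ defines a direct summand $F_j(E)$ of $p^*GE$. By (\ref{quant}), the microsupport at infinity of $F_j(E)$ is contained in $\partial L_j$.

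Let $\pi_j$ be the idempotent of $f^*Q$ which corresponds to $L_j$. The local system
\[
\Theta_s(E\otimes f^*Q)\cong\Theta_sE\otimes f^*Q
\]
has two idempotents: $\Theta_s(\id\otimes\pi_0)$, defined on the left-hand side, and $\id\otimes\pi_1$, defined on the right-hand side. Under the isomorphism
\[
\Hom(\Theta_sE\otimes f^*Q,E')\cong\Hom(T_s\,p^*GE,p^*GE'),
\]
they act as the projections onto $T_sF_0(E)$ in the source and onto $F_1(E')$ in the target. So they commute, and the image $\Theta_s^{01}E$ of their product satisfies
\[
\Hom(\Theta_s^{01}E,E')\cong\Hom\bigl(T_sF_0(E),F_1(E')\bigr).
\]
By Lemma \ref{morse}, all the continuation morphisms between the objects $\Theta_s^{01}E$, $s>0$, are isomorphisms. By Lemma \ref{small}, for small $s$ the product of the two idempotents is $\id\otimes\pi_0\pi_1=0$. Therefore $\Theta_\infty^{01}E=0$ for every $E$.

On the other hand, let $f_j:L_j\to\widetilde M$ and $p_j:L_j\to L$ be the projections. Theorem \ref{iso} and base change along $p$ give
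\[
\Theta_\infty^{01}E\cong p_{1\sharp}\bigl(p_1^*\cV\otimes f_1^*f_{0\sharp}\,p_0^*(\cU\otimes E)\bigr).
\]
Choose $z_j\in L_j$, set $y_j:=p(z_j)$, and take $E=y_{0\sharp}\kk$. Then $z_{0\sharp}\kk$ is a direct summand of $p_0^*E$. So the stalk of $\Theta_\infty^{01}E$ at $y_1$ has the direct summand
\[
\cV_{y_1}\otimes\cU_{y_0}\otimes C_*(\Omega\widetilde M;\kk).
\]
This is non-zero, because $L$ is essential. We have reached a contradiction.
\end{proof}

\section{Proof of Proposition \ref{key}}
\label{proofkey}

We distinguish the two sides of (\ref{split}) by an invariant of linear functors. Fix $y\in L$, and set
\[
x:=f(y), \qquad A:=y_\sharp\kk\in\Loc(L), \qquad R:=x_\sharp\kk\in\Loc(M).
\]
Thus $A_y=C_*(\Omega L;\kk)$ and $R_x=C_*(\Omega M;\kk)$. Let $\eta:\kk\to R_x$ be given by the constant loop. By (L1), we have a morphism
\[
\delta:=y_\sharp\eta:\ A\longrightarrow y_\sharp(R_x)\cong A\otimes f^*R.
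\]
On the stalk at $y$, it is induced by the map $\Omega L\to\Omega L\times\Omega M$, $\gamma\mapsto(\gamma,f\circ\gamma)$.

Let $\Theta$ be a linear endofunctor of $\Loc(L)$, and let $W$ be the homology of the stalk of $\Theta A$ at $y$. The morphism
\[
\Theta\delta:\ \Theta A\longrightarrow\Theta(A\otimes f^*R)\cong\Theta A\otimes f^*R
\]
induces a homomorphism
\[
\rho:W\longrightarrow W\otimes H_*(\Omega M;\kk).
\]
We denote by $C(\Theta)$ the smallest graded subspace $C$ of $H_*(\Omega M;\kk)$ such that $\rho(W)\subset W\otimes C$. Linearly isomorphic functors give the same subspace.

\begin{lem}
\label{lower}
If $\Theta E=\omega\otimes E$, then $C(\Theta)$ is contained in the image of $H_*(\Omega L;\kk)$.
\end{lem}

\begin{proof}
Here $W=H_*(\omega_y)\otimes H_*(\Omega L;\kk)$. The map $\rho$ is the identity on the first factor. On the second factor it is the diagonal of $H_*(\Omega L;\kk)$, followed by $\id\otimes(\Omega f)_*$.
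\end{proof}

\begin{lem}
\label{upper}
If $\Theta E=\cV\otimes f^*f_\sharp(\cU\otimes E)$, with $\cU_y\neq0$ and $\cV_y\neq0$, then $C(\Theta)=H_*(\Omega M;\kk)$.
\end{lem}

\begin{proof}
By (L1), $f_\sharp(\cU\otimes y_\sharp B)\cong x_\sharp(\cU_y\otimes B)$, naturally in $B\in\Mod$. We apply this to $\eta:\kk\to R_x$. It identifies $f_\sharp(\id\otimes\delta)$ with
\[
\id\otimes x_\sharp\eta:\ \cU_y\otimes R\longrightarrow\cU_y\otimes x_\sharp(R_x)\cong\cU_y\otimes R\otimes R.
\]
The last isomorphism agrees with the linear structure of $f_\sharp(\cU\otimes\,\cdot\,)$, because the projection formula for $x=f\circ y$ is the composition of those for $y$ and for $f$.

On the stalk at $x$, the morphism $R\to R\otimes R$ is induced by the diagonal of $\Omega M$. Therefore
\[
W=H_*(\cV_y)\otimes H_*(\cU_y)\otimes H_*(\Omega M;\kk), \qquad \rho=\id\otimes\id\otimes\Delta,
\]
where $\Delta$ is the diagonal of $H_*(\Omega M;\kk)$. Since the first two factors are non-zero, the image of $\Delta$ is contained in $H_*(\Omega M;\kk)\otimes C(\Theta)$. Applying the augmentation to the first factor of $\Delta(\xi)$ gives back $\xi$. So every class $\xi$ belongs to $C(\Theta)$.
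\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Set $\Phi:=f_\sharp(\cU\otimes\,\cdot\,)$ and $P:=\Phi(\kk)$. For $E=\kk$, the isomorphism (\ref{split}) reads
\begin{equation}
\label{factor}
\omega\cong\cV\otimes f^*P.
\end{equation}
Since $\omega\neq0$, both $\cV$ and $\cU$ are non-zero. Since $L$ is connected, so are their stalks at $y$. The two sides of (\ref{split}) have the same invariant $C$, so (i) follows from Lemmas \ref{lower} and \ref{upper}.

Now assume that $\omega$ has rank one. By (\ref{factor}), $\cV$ and $P$ have rank one too, so all three are invertible for the tensor product. By (\ref{split}) and (L1),
\[
f^*\Phi(E)\cong\cV^{-1}\otimes\omega\otimes E, \qquad \Phi(f^*V)\cong P\otimes V .
\]
Thus $f^*\circ\Phi$ and $\Phi\circ f^*$ are equivalences, and hence so is $f^*$. Its left adjoint $f_\sharp$ is then its inverse, so
\[
f_*:H_*(L;f^*o_M)\longrightarrow H_*(M;o_M)
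\]
is an isomorphism. For $\kk=\F_2[u,u^{-1}]$, this means that $f$ induces an isomorphism in homology with coefficients in $\F_2$. In either case, $L$ has non-zero homology in degree $n$ with coefficients in an ordinary local system of rank one. A connected compact $n$-manifold with non-empty boundary has the homotopy type of a complex of dimension less than $n$. Therefore $\Lambda$ is empty, and (ii) is proved.
\end{proof}

\end{document}
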